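\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\calA{{\mathcal A}}\def\calD{{\mathcal D}}\def\calE{{\mathcal E}}
\def\calF{{\mathcal F}}\def\calM{{\mathcal M}}\def\calN{{\mathcal N}}
\def\calZ{{\mathcal Z}}
\def\NN{{\mathbb N}}\def\QQ{{\mathbb Q}}\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}\def\ZZ{{\mathbb Z}}
\def\grJ{{\mathfrak J}}\def\grN{{\mathfrak N}}\def\grn{{\mathfrak n}}
\def\grS{{\mathfrak S}}
\def\bfalp{{\boldsymbol\alpha}}\def\bfbet{{\boldsymbol\beta}}
\def\bfb{{\mathbf b}}\def\one{{\mathbf 1}}
\def\eps{\varepsilon}\def\phi{\varphi}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\DeclareMathOperator{\mes}{mes}

\begin{document}
\title[Three diagonal quartic equations]{Level sets of smooth quartic Weyl
sums: three additive equations without the tenth moment}
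\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D72, 11P55, 11L15}
\keywords{Quartic Diophantine equations, circle method, efficient differencing.}

\begin{abstract}
We give a short proof of the theorem of Br\"udern and Wooley on the
non-singular Hasse principle for three diagonal quartic equations in at least
$32$ variables. No tenth moment estimate is used. Instead, efficient
differencing is applied to the set on which a smooth Weyl sum is large.
\end{abstract}
\maketitle

\section{Introduction}
By work of Vaughan \cite{V89}, the circle method applies to one diagonal
quartic equation in twelve variables, and Br\"udern and Cook \cite{BC} treat
$r$ equations in more than $12r$ variables. Br\"udern and Wooley found that
entangled systems need fewer: $22$ variables for two equations \cite{BW15},
and $32$ for three \cite{BW18}. The last result depends on a new estimate for
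the tenth moment of a smooth Weyl sum. The purpose of this note is to give a
shorter proof in which that moment plays no part.

Let $(a_{ij})\in\ZZ^{3\times s}$, and let $\calN(P)$ count the integral
solutions of
\begin{equation}\label{system}
\sum_{j=1}^s a_{ij}x_j^4=0\quad(1\le i\le3)
\end{equation}
with $|x_j|\le P$ for all $j$. As in \cite{BW18}, the matrix is called
{\em propitious} if $s\ge32$ and its first $32$ columns form eight consecutive
blocks of four, any three columns of the same block being linearly independent.

\begin{theorem}[Br\"udern and Wooley]\label{main}
If $(a_{ij})$ is propitious, and \eqref{system} has a non-singular solution in
$\RR$ and in every field $\QQ_p$, then $\calN(P)\gg P^{s-12}$.
\end{theorem}

Write $e(z)=e^{2\pi iz}$, and let $g(\alpha;P,R)$ be the sum of
$e(\alpha x^4)$ over the natural numbers $x\le P$ with no prime factor
exceeding $R$. We follow \cite{BW18} in reducing Theorem \ref{main} to a fourth
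moment of Fourier coefficients. The estimate we prove is the following.

\begin{theorem}\label{fourth}
There are numbers $\eta,\nu\in(0,\frac12)$ such that, whenever
$1\le R\le P^\eta$,
$$\sum_{n\in\ZZ}\biggl|\int_0^1|g(\alpha;P,R)|^{8-\nu}e(-n\alpha)
\d\alpha\biggr|^4\ll P^{20-4\nu}.$$
\end{theorem}

Suppose that the $t$-th moment of $g$ is $O(P^{t-4+\Delta_t})$. The argument of
\cite{BW18} requires $\Delta_8+2\Delta_{10}<1$. The earlier exponents
$\Delta_8=0.594193$ and $\Delta_{10}=0.213431$ of \cite{BW00} fail this test, so
it begins by establishing $\Delta_{10}=0.1991466$. It goes on to two families
of large values estimates, a mixed moment and a pruning lemma. Of these moments
we use only $\Delta_8=\frac35$ and Vaughan's $\Delta_{12}=0$, both of which are
also inputs to \cite{BW18}. Interpolation between them gives no more than
$\Delta_8+2\Delta_{10}=\frac65$.

The saving has the following source. Let $\calE$ be the set where
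$|g|\ge P/S$. Since $g$ is a sum over smooth numbers, multiplication by a
suitable $m^4$ carries $\calE$, roughly speaking, into the corresponding set
$\calF$ for a sum of length $P/m$. Suppose that this map is $L$ to one. Passing
from $\calE$ to $\calF$ then costs a factor $L^3$ in the fourth moment of the
Fourier coefficients. But $L$ large values of $g$ in one fibre force a
differenced sum to be large on $\calF$, and this returns a factor $L^2$
(Lemma \ref{key}). The eighth moment at the shorter length now suffices, apart
from a secondary term that we remove by induction on the length.

Several ingredients are borrowed. Efficient differencing and the factorisation
of smooth numbers are due to Vaughan \cite{V89}, and their use away from even
moments to Wooley \cite{W95}. Lemma \ref{count} adapts a lemma of Kawada and
Wooley \cite[Lemma 6.1]{KW}, itself based on Davenport's method. Its
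application to large Fourier coefficients follows \cite{BW15,BW18}. Lemma
\ref{top} is Bourgain's argument \cite{Bou}, also known as the Keil--Zhao
device. The iteration in \S4 resembles one used for the twelfth moment in
\cite{BW22}. The new step is the count of points in fibres in Lemma \ref{key}.
A recent preprint of Wang and Zhao \cite{WZ} also concerns fourth powers. Its
text was not available to the writer, so no comparison with it is made here.

Statements involving $\eps$ hold for every $\eps>0$, with implicit constants
depending on $\eps$. In \S\S2--4 these constants are uniform in all the sets
that occur, and in the parameters $X$, $S$ and $n$. In \S\S5--7 they may depend
on $(a_{ij})$. We write $\TT=\RR/\ZZ$, and $\tau(m)$ is the number of divisors
of $m$.

\section{Large values of smooth quartic Weyl sums}
For a bounded measurable function $\phi:\TT\to\RR$, put
$$\|\phi\|=\Bigl(\sum_{n\in\ZZ}|\widehat\phi(n)|^4\Bigr)^{1/4}.$$
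This is the Gowers $U^2$ norm. It is unchanged when $\phi(\alpha)$ is replaced
by $\phi(q\alpha)$ with $q\in\NN$. Parseval's identity for $\phi*\phi$ gives
\begin{equation}\label{energy}
\|\phi\|^4=\int_{\TT^3}\phi(\alpha_1)\phi(\alpha_2)\phi(\alpha_3)
\phi(\alpha_1+\alpha_2-\alpha_3)\d\bfalp,
\end{equation}
so that $\|\phi\|\le\|\psi\|$ whenever $0\le\phi\le\psi$. For $X\ge1$ and
measurable $\calE\subseteq\TT$, let
$$N_X(\calE)=X^4\mes\calE\quad\text{and}\quad
U_X(\calE)=X^{12}\|\one_\calE\|^4.$$
One may think of these as the numbers of points and of additive quadruples in
$\calE$, seen at resolution $X^{-4}$. By \eqref{energy},
\begin{equation}\label{trivial}
U_X(\calE)\le N_X(\calE)^3.
\end{equation}

When $\Pi$ is a set of primes, let $g(\alpha;X,\Pi)$ be the sum of
$e(\alpha x^4)$ over the natural numbers $x\le X$ composed of primes from
$\Pi$. For $S>0$ define the level set
$$\calE(X,\Pi,S)=\{\alpha\in\TT:|g(\alpha;X,\Pi)|\ge X/S\},$$
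which is empty if $S<1$. Our aim is to bound $U_X$ on this set by a power of
$S$ smaller than the $32$nd. We begin with the two quoted mean values.

\begin{lemma}\label{moments}
There is a number $\eta_0>0$ such that, whenever $\Pi\subseteq[2,X^{\eta_0}]$,
the set $\calE=\calE(X,\Pi,S)$ satisfies
$$N_X(\calE)\ll X^{3/5}S^8\quad\text{and}\quad N_X(\calE)\ll S^{12}.$$
\end{lemma}

\begin{proof}
For a suitable $\eta_0>0$ and $R=X^{\eta_0}$, one has
$$\int_0^1|g(\alpha;X,R)|^8\d\alpha\ll X^{4.594193}\quad\text{and}\quad
\int_0^1|g(\alpha;X,R)|^{12}\d\alpha\ll X^8.$$
The first bound is in \cite[Theorem 2 and p.~393]{BW00}. The second follows
from \cite[Lemma 5.2]{V89}; see the proof of \cite[Lemma 2.3]{BW00}. Both
integrals count solutions of equations, so the bounds persist for
$g(\alpha;X,\Pi)$. Now apply Chebyshev's inequality.
\end{proof}

The very largest values are rarer than this.

\begin{lemma}\label{top}
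If $1\le S\le X^{1/20}$, then $N_X(\calE(X,\Pi,S))\ll S^{21/2}$.
\end{lemma}

\begin{proof}
We may suppose $X$ large. Let $f(\alpha)=\sum_{1\le x\le X}e(\alpha x^4)$.
Let $w$ be the multiplicative function with $w(p^{4l+1})=4p^{-l-1/2}$ and
$w(p^{4l+j})=p^{-l-1}$ for $l\ge0$ and $2\le j\le4$. Put
$$f^*(\alpha)=Xw(q)(1+X^4|\alpha-a/q|)^{-1/4}$$
if $|q\alpha-a|\le X^{-3}$ with $(a,q)=1$ and $1\le q\le X$, and put
$f^*(\alpha)=0$ otherwise. Weyl's inequality and the classical major arc
estimates \cite[Lemma 2.4, Theorem 4.1 and Lemmata 4.3--4.5]{V97} give
$f(\alpha)\ll f^*(\alpha)+X^{8/9}$. The series $\sum_q qw(q)^{21/4}$ has Euler
factors $1+O(p^{-5/4})$, and hence
$\int_\TT f^*(\alpha)^{21/4}\d\alpha\ll X^{5/4}$.

Write $g(\alpha)=g(\alpha;X,\Pi)$, $\calE=\calE(X,\Pi,S)$ and $\mu=\mes\calE$.
On $\calE$ let $\omega=|g|/g$. By Cauchy's inequality,
$$\Bigl(\frac{\mu X}{S}\Bigr)^2\le\Bigl(\int_\calE\omega g\d\alpha\Bigr)^2
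\le X\sum_{1\le x\le X}\Bigl|\int_\calE\omega(\alpha)e(\alpha x^4)\d\alpha\Bigr|^2
\le X\int_\calE\int_\calE|f(\alpha-\beta)|\d\alpha\d\beta.$$
H\"older's inequality therefore yields
$$\mu^2XS^{-2}\ll\mu^2X^{8/9}+\mu^{38/21}X^{5/21}.$$
Since $XS^{-2}\ge X^{9/10}$, the first term on the right may be dropped, and it
follows that $\mu\ll S^{21/2}X^{-4}$.
\end{proof}

\section{Efficient differencing on a level set}
In this section $X$ is large, $n$ is a natural number with $n^4\le X$, and
$\calA$ is any set of integers in $[1,X]$ that are coprime to $n$. Put
$$q=n^4,\quad H=X/q,\quad Y=X/n,$$
so that $X^3H=Y^4$. Let $g(\alpha)=\sum_{x\in\calA}e(\alpha x^4)$. For
$1\le h\le H$, define
$$\Psi_h(x)=q^{-1}\bigl((x+hq)^4-x^4\bigr)\quad\text{and}\quad
f_h(\beta)=\sum_{\substack{x\in\calA\\ x+hq\in\calA}}e(\beta\Psi_h(x)).$$

\begin{lemma}\label{count}
Let $\calZ$ be a set of $Z$ integers, and let
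$K(\beta)=\sum_{u\in\calZ}\omega_ue(-u\beta)$ with $|\omega_u|\le1$. Then
$$\sum_{1\le h\le H}\int_\TT|f_h(\beta)K(\beta)|^2\d\beta
\ll XHZ+X^\eps(XH)^{1/2}Z^{3/2}.$$
\end{lemma}

\begin{proof}
The left hand side is at most the number of solutions of
$\Psi_h(y)-\Psi_h(x)=u-v$ with $1\le h\le H$, $1\le x,y\le X-hq$ and
$u,v\in\calZ$. At most $XHZ$ of these have $x=y$. By symmetry it remains to
count those with $l=y-x>0$. With $z=x+y+hq$, the equation reads
$$hl(3z^2+h^2q^2+l^2)=u-v.$$
For each of the at most $XHZ$ triples $(h,l,v)$, let $r$ be the number of
integers $z\in[1,2X]$ for which this equation defines an element $u$ of
$\calZ$. Two distinct such integers $z_1,z_2$ give $u_1,u_2\in\calZ$ with
$$u_1-u_2=3hl(z_1-z_2)(z_1+z_2).$$
This is a non-zero integer of size $O(X^4)$. By the divisor bound, $u_1$ and
$u_2$ determine $h,l,z_1,z_2$, and then $v$, up to $O(X^\eps)$ possibilities.
Summing over the triples, we get $\sum r(r-1)\ll X^\eps Z^2$. Since
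$r\le1+\sqrt{r(r-1)}$, Cauchy's inequality gives the required bound for
$\sum r$.
\end{proof}

We come to the main lemma. From now on, let $\delta=1/400$.

\begin{lemma}\label{key}
Suppose that $S\ge1$ and $H\ge S^2X^\delta$. Let $\calD$ and $\calF$ be
measurable subsets of $\TT$ such that $|g(\alpha)|\ge X/S$ and
$q\alpha\in\calF$ for all $\alpha\in\calD$. Then
$$U_X(\calD)\ll X^\eps S^4N_X(\calD)
\bigl(X^{-1}N_Y(\calF)^2+U_Y(\calF)^{1/2}\bigr).$$
\end{lemma}

\begin{proof}
Let $\ell(\beta)$ be the number of $\alpha\in\calD$ with $q\alpha=\beta$. Split
$\calD$ into $O(\log X)$ parts according to the size of $\ell(q\alpha)$. The
right hand side of the asserted bound increases with $\calD$ and $\calF$. By
the triangle inequality, we may therefore suppose that $\calF=q\calD$, and that
$L\le\ell(\beta)<2L$ on $\calF$, for some $L$ with $1\le L\le q$.

The map $\alpha\mapsto q\alpha$ carries Lebesgue measure on $\calD$ to the
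measure $q^{-1}\ell(\beta)\d\beta$ on $\calF$. In \eqref{energy} with
$\phi=\one_\calD$, bound the last factor by
$\one_\calF(q\alpha_1+q\alpha_2-q\alpha_3)$. Since $X^4/q=Y^4$, we find that
\begin{equation}\label{lift}
N_X(\calD)\ge LN_Y(\calF)\quad\text{and}\quad U_X(\calD)\le8L^3U_Y(\calF).
\end{equation}

Put $T=S^2/L$, and let $\beta=q\alpha\in\calF$. By orthogonality,
$$\frac{X^2}{T}\le\sum_{a=1}^q|g(\alpha+a/q)|^2
=q\sum_{b=1}^q\biggl|\sum_{\substack{x\in\calA\\ x^4\equiv b\ ({\rm mod}\ q)}}
e(\alpha x^4)\biggr|^2.$$
A reduced residue modulo $q$ has $O(X^\eps)$ fourth roots. Hence, by Cauchy's
inequality,
$$\frac{XH}{T}\ll X^\eps\sum_{c=1}^q
\biggl|\sum_{\substack{x\in\calA\\ x\equiv c\ ({\rm mod}\ q)}}e(\alpha x^4)\biggr|^2
\ll X^\eps\Bigl(X+\sum_{1\le h\le H}|f_h(\beta)|\Bigr).$$
The term $X$ may be dropped, because $H/T\ge X^\delta$. A further application
of Cauchy's inequality shows that
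\begin{equation}\label{major}
\sum_{1\le h\le H}|f_h(\beta)|^2\gg X^{2-\eps}HT^{-2}\quad(\beta\in\calF).
\end{equation}

Next we bound the Fourier coefficients $c(u)$ of $\one_\calF$. Let
$\mu=\mes\calF$, which we may suppose positive. For $t>0$, let $\calZ$ be the
finite set of integers $u$ with $|c(u)|>t$, and let $Z$ be its cardinality.
Form $K$ with $\omega_u=|c(u)|/c(u)$, so that $\int_\calF K\d\beta\ge tZ$. By
Schwarz's inequality, \eqref{major} and Lemma \ref{count},
$$t^2Z^2\le\mu\int_\calF|K|^2\d\beta
\ll X^\eps\mu T^2\bigl(X^{-1}Z+Y^{-2}Z^{3/2}\bigr),$$
whence
$$t^4Z\ll X^\eps\bigl(t^2\mu T^2X^{-1}+\mu^2T^4Y^{-4}\bigr).$$
Note that $|c(u)|\le\mu$ for all $u$, and sum this bound over $t=2^{-j}\mu$
with $1\le2^j\le2X^2$. The remaining coefficients are at most $\mu X^{-2}$ in
modulus. By Parseval's identity they contribute at most $\mu^3X^{-4}$ to
$\sum|c(u)|^4$, and this is at most $\mu^3T^2X^{-1}$ because $T\ge1/X$. Thus
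$$U_Y(\calF)\ll X^\eps\bigl(T^2X^{-1}N_Y(\calF)^3+T^4N_Y(\calF)^2\bigr).$$
If the second term is the larger, take the geometric mean of this bound with
$U_Y(\calF)$ itself. In either case we obtain
$$U_Y(\calF)\ll X^\eps T^2N_Y(\calF)
\bigl(X^{-1}N_Y(\calF)^2+U_Y(\calF)^{1/2}\bigr).$$
The lemma now follows from \eqref{lift}, since $L^3T^2=S^4L$.
\end{proof}

\section{The fourth moment of the Fourier coefficients}
In this section we prove Theorem \ref{fourth}. Call a pair $(\Delta,\kappa)$,
with $\Delta>0$ and $0<\kappa\le\frac1{20}$, {\em admissible} if there is a
number $\eta>0$ such that
$$U_X(\calE(X,\Pi,S))\ll X^\Delta S^{32-\kappa}$$
uniformly for $X\ge1$, $S\ge1$ and $\Pi\subseteq[2,X^\eta]$. The pair
$(12,\frac1{20})$ is trivially admissible.

\begin{lemma}\label{step}
If $(\Delta,\kappa)$ is admissible, then so is
$(\frac49\Delta,\frac12\kappa)$.
\end{lemma}

\begin{proof}
Let $\eta_1$ be the number $\eta$ belonging to $(\Delta,\kappa)$, and put
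$\eta=\frac12\min\{\eta_0,\eta_1,\delta\}$. Let $\Pi\subseteq[2,X^\eta]$ and
$\calE=\calE(X,\Pi,S)$. We may suppose that $X$ is large. If $S>X^{1/4}$, then
\eqref{trivial} and Lemma \ref{moments} give
$U_X(\calE)\ll X^{9/5}S^{24}\le S^{156/5}$, which suffices. So let
$S\le X^{1/4}$, and put
$$M=X^{1/4-\delta}S^{-1/2}.$$

We first cover $\calE$ by sets to which Lemma \ref{key} applies. Write $p(m)$
for the least prime factor of $m$. Let $\calM$ be the set of integers $m$
composed of primes from $\Pi$ with $M<m\le Mp(m)$, and put
$\Pi_m=\Pi\cap[2,p(m)]$. Given $x>M$ composed of primes from $\Pi$, multiply
its prime factors together, largest first, until the product exceeds $M$. This
shows that $x=my$ for a unique $m\in\calM$ and $y$ composed of primes from
$\Pi_m$. Hence, for $\alpha\in\calE$,
$$\frac1S\le\frac MX+\sum_{m\in\calM}\frac{\Gamma_m(\alpha)}{m},
\quad\text{where}\quad
\Gamma_m(\alpha)=\frac mX|g(m^4\alpha;X/m,\Pi_m)|\le1.$$
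The term $M/X$ and the terms with $\Gamma_m(\alpha)<(4S\log X)^{-1}$ together
contribute at most $1/(2S)$. For every other $m$ there is a power of two $V$,
with $1\le V\le8S\log X$, such that $1/V\le\Gamma_m(\alpha)<2/V$. Then
$m^4\alpha$ lies in
$$\calF_{m,V}=\calE(X/m,\Pi_m,V).$$

Further, for each $m\in\calM$, sorting $x$ according to $d=(x,m)$ gives
$$g(\alpha;X,\Pi)=\sum_{d\mid m}g(d^4\alpha;X/d,\Pi_{m,d}),$$
where $\Pi_{m,d}$ consists of the primes of $\Pi$ that do not divide $m/d$.
If $\alpha\in\calE$, then one of these summands has modulus at least
$X/(S\tau(m))$. So, with $S_d=S\tau(m)/d$ and
$$\calD_{m,V,d}=\{\gamma\in\calE(X/d,\Pi_{m,d},S_d):
(m/d)^4\gamma\in\calF_{m,V}\},$$
we have shown that
$$\one_\calE(\alpha)\le\sum_{m\in\calM}\sum_V\sum_{d\mid m}\frac{4S}{mV}
\one_{\calD_{m,V,d}}(d^4\alpha).$$
Take norms, and note that $\sum_m\sum_V\tau(m)/m\ll X^\eps$. For some $m$, $V$
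and $d$, the set $\calD=\calD_{m,V,d}$ therefore satisfies
\begin{equation}\label{cover}
U_X(\calE)\ll X^\eps(S/V)^4d^{12}U_{X/d}(\calD).
\end{equation}

We may suppose that $S_d\ge1$, for otherwise $\calD$ is empty. Write
$\calF=\calF_{m,V}$ and $Y=X/m$. Since $m\le MX^{\delta/2}$, we have
$$(X/d)(m/d)^{-4}\ge Xm^{-4}\ge S^2X^{2\delta}\ge S_d^2X^\delta.$$
Thus Lemma \ref{key} applies with $X/d$, $m/d$ and $S_d$ in place of $X$, $n$
and $S$. It gives
\begin{equation}\label{apply}
U_{X/d}(\calD)\ll X^\eps S_d^4N_{X/d}(\calD)
\bigl(dX^{-1}N_Y(\calF)^2+U_Y(\calF)^{1/2}\bigr).
\end{equation}
As $X/d\ge Y\ge X^{3/4}$, our choice of $\eta$ makes Lemma \ref{moments} and
the pair $(\Delta,\kappa)$ available at both lengths $X/d$ and $Y$. Observe
also that
$$S_d\ll X^\eps S/d\quad\text{and}\quad
Y\le X^{3/4+\delta}S^{1/2}\le X^{7/8+\delta}.$$

For the first term in \eqref{apply}, combine the two bounds of Lemma
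\ref{moments} with weights $\frac3{20}$ and $\frac{17}{20}$ to get
$N_{X/d}(\calD)\ll X^{9/100}S_d^{57/5}$. The first of those bounds also gives
$$N_Y(\calF)^2\ll Y^{6/5}V^{16}\le X^{9/10+6\delta/5}S^{3/5}V^{16}.$$
Since $\frac9{100}+\frac9{10}+\frac65\delta=1-\frac7{1000}$ and $X\ge S^4$, it
follows that
$$d^{13}X^{-1}S_d^4N_{X/d}(\calD)N_Y(\calF)^2
\ll X^{\eps-7/1000}S^{16}V^{16}\ll X^\eps S^{16-\kappa/2}V^{16}.$$
For the second term, use $N_{X/d}(\calD)\ll S_d^{12}$ and the admissibility of
$(\Delta,\kappa)$. These give
$$d^{12}S_d^4N_{X/d}(\calD)U_Y(\calF)^{1/2}
\ll X^\eps Y^{\Delta/2}S^{16}V^{16-\kappa/2}.$$
Insert both bounds into \eqref{cover}. The powers of $V$ that result are
positive, and $V\ll X^\eps S$. Hence
$$U_X(\calE)\ll X^\eps Y^{\Delta/2}S^{32-\kappa/2}.$$
Since $\frac78+\delta<\frac89$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourth}]
Each application of Lemma \ref{step} multiplies $\Delta/\kappa$ by $\frac89$.
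So there is an admissible pair with $\Delta\le\kappa/40$. Fix such a pair and
the corresponding $\eta<\frac12$. Let $\Pi$ be the set of primes not exceeding
$R$, and write $\calE_S=\calE(P,\Pi,S)$. Then
$$U_P(\calE_S)\ll S^{32-\kappa/2}\quad(S\ge1).$$
For $S>P^{1/20}$ this holds because $P^\Delta\le S^{\kappa/2}$, and for
$S\le P^{1/20}$ it follows from \eqref{trivial} and Lemma \ref{top}. Now take
$\nu=\kappa/16$, and let $S$ run over $1,2,4,\ldots$. Since
$|g|^{8-\nu}\le\sum_S(2P/S)^{8-\nu}\one_{\calE_S}$, we conclude that
$$\bigl\||g|^{8-\nu}\bigr\|\ll P^{5-\nu}\sum_SS^{\nu-\kappa/8}\ll P^{5-\nu}.
\qedhere$$
\end{proof}

\section{Setting up the circle method}
Assume the hypotheses of Theorem \ref{main}. Take $\eta$ and $\nu$ from Theorem
\ref{fourth}, and write $g(\alpha)=g(\alpha;P,P^\eta)$. For $\bfalp\in\TT^3$,
put
$$\Lambda_j(\bfalp)=\sum_{i=1}^3a_{ij}\alpha_i\quad\text{and}\quad
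G(\bfalp)=P^{-s}\prod_{j=1}^sg(\Lambda_j(\bfalp)).$$
Then $|G|\le1$, and orthogonality gives
$\calN(P)\ge P^s\int_{\TT^3}G\d\bfalp$.

\begin{lemma}\label{mean}
One has $\int_{\TT^3}|G|^{1-\nu/8}\d\bfalp\ll P^{-12}$.
\end{lemma}

\begin{proof}
Let $\phi=|g/P|^{8-\nu}$. Estimate the factors with $j>32$ trivially. By
H\"older's inequality, the integral is at most the geometric mean of the eight
integrals
$$\int_{\TT^3}\phi(\Lambda_{4l+1})\cdots\phi(\Lambda_{4l+4})\d\bfalp
\quad(0\le l\le7).$$
The integral relations among the four columns of a block are the multiples of a
single vector $(c_1,\ldots,c_4)$. No $c_j$ is zero, because any three of the
columns are independent. If $\phi$ were a trigonometric polynomial, the
integral displayed would equal
$\sum_n\widehat\phi(c_1n)\cdots\widehat\phi(c_4n)$, which is at most
$\|\phi\|^4$ by H\"older's inequality. The bound $\|\phi\|^4$ holds for our
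continuous function $\phi$ too, since its Fej\'er means converge uniformly and
have no larger norm. Finally, $\|\phi\|^4\ll P^{-12}$ by Theorem \ref{fourth}.
\end{proof}

For a fixed number $W\ge1$, let $\grN(W)$ be the union in $\TT^3$ of the boxes
$$\bfb/q+P^{-4}[-W,W]^3\quad(1\le b_i\le q\le W,\ (q,b_1,b_2,b_3)=1).$$
These are disjoint when $P$ is large. Let $\grn(W)$ be the complement of
$\grN(W)$. We show in \S6 that
\begin{equation}\label{minorarcs}
\lim_{W\to\infty}\limsup_{P\to\infty}P^{12}\int_{\grn(W)}|G|\d\bfalp=0,
\end{equation}
and in \S7 that
\begin{equation}\label{majorarcs}
\lim_{W\to\infty}\lim_{P\to\infty}P^{12}\int_{\grN(W)}G\d\bfalp>0.
\end{equation}
Together these give $\calN(P)\gg P^{s-12}$, which is Theorem \ref{main}.

\section{The minor arcs}
We use a standard property of smooth Weyl sums, for which see
\cite[proof of Lemma 8.1]{W03}. For each $\gamma>0$ there is a number $C$ such
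that, when $P$ is large and $|g(\alpha)|\ge\gamma P$, there are integers $a$
and $q$ with $1\le q\le C$ and $|q\alpha-a|\le CP^{-4}$.

If $|G(\bfalp)|\ge\gamma$, this applies to each of $\Lambda_1(\bfalp)$,
$\Lambda_2(\bfalp)$ and $\Lambda_3(\bfalp)$. These three forms are linearly
independent. Hence $\bfalp$ lies within $O_\gamma(P^{-4})$ of a rational point
with denominator $O_\gamma(1)$. When $W$ and $P$ are large in terms of
$\gamma$, we therefore have $|G|<\gamma$ on $\grn(W)$, and Lemma \ref{mean}
gives
$$\int_{\grn(W)}|G|\d\bfalp\ll\gamma^{\nu/8}P^{-12}.$$
The implicit constant is independent of $\gamma$, so \eqref{minorarcs} follows.

\section{The major arcs}
Put
$$\sigma(q,a)=\frac1q\sum_{r=1}^qe(ar^4/q)\quad\text{and}\quad
v(\beta)=\frac12\int_{-1}^1e(\beta\xi^4)\d\xi.$$
By \cite[Lemma 5.4]{V89} or \cite[Lemma 8.5]{W91}, there is a number
$\varrho=\varrho(\eta)>0$ such that, for fixed $a$ and $q$,
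$$P^{-1}g(a/q+\beta P^{-4})\to\varrho\,\sigma(q,a)v(\beta)\quad(P\to\infty),$$
uniformly for bounded $\beta$. Hence $P^{12}\int_{\grN(W)}G\d\bfalp$ tends to
$\varrho^s\grS(W)\grJ(W)$, where
$$\grS(W)=\sum_{q\le W}\sum_{\substack{1\le b_1,b_2,b_3\le q\\ (q,b_1,b_2,b_3)=1}}
\prod_{j=1}^s\sigma(q,\Lambda_j(\bfb)),\qquad
\grJ(W)=\int_{[-W,W]^3}\prod_{j=1}^sv(\Lambda_j(\bfbet))\d\bfbet.$$
The same limit relation holds with $G$, $\sigma$ and $v$ replaced by their
moduli. In that case both factors are positive and non-decreasing in $W$, and
Lemma \ref{mean} bounds their product independently of $W$. The singular series
$\grS=\lim\grS(W)$ and the singular integral $\grJ=\lim\grJ(W)$ therefore
converge absolutely.

It follows in the usual way that $\grS$ is the absolutely convergent product of
the local densities $\lim_{k\to\infty}p^{k(3-s)}M(p^k)$, where $M(p^k)$ counts
the solutions of \eqref{system} modulo $p^k$. Since there is a non-singular
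$p$-adic solution, Hensel's lemma shows that each density is positive. Thus
$\grS>0$.

The integrand of $\grJ$ is the Fourier transform of the joint distribution of
the three forms in \eqref{system} at a uniformly random point of $[-1,1]^s$.
Because it is integrable, this distribution has a continuous density, whose
value at the origin is $\grJ$. By homogeneity there is a non-singular real
solution in $(-1,1)^s$. The implicit function theorem then shows that, for
small $\theta>0$, the three forms all lie in $[-\theta,\theta]$ with
probability $\gg\theta^3$. Thus $\grJ>0$. This proves \eqref{majorarcs}, and
completes the proof of Theorem \ref{main}.

\end{document}
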